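\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\proof}{{\noindent \bf Proof. }}
\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}[section]

\title{An unbounded gap between the local chromatic number and its directed version}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The local chromatic number of a graph is the least $k$ for which some proper
coloring uses at most $k$ colors on every closed neighborhood. The directed
version counts colors on closed outneighborhoods only. Simonyi, Tardos and
Zsb\'an found a graph whose local chromatic number exceeds by one the largest
directed local chromatic number of its orientations, and left open whether a
larger gap is possible. We show that the first parameter is not bounded by any
function of the second: there are triangle-free graphs of arbitrarily large
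local chromatic number all of whose orientations have directed local chromatic
number at most $5$. It follows that any integers $\ell\ge k\ge5$ occur as the
respective values of the two parameters.
\end{abstract}

\section{Introduction}

The local chromatic number, introduced by Erd\H os, F\"uredi, Hajnal,
Komj\'ath, R\"odl and Seress \cite{EFHKRS}, measures how many colors a single
vertex is forced to see in a proper coloring when the total number of colors
is unlimited. Writing $N(v)$ for the set of neighbors of $v$, it is given by
$$\psi(G):=\min_c\max_{v\in V(G)}|c(N(v))|+1,$$
where $c$ ranges over the proper colorings of $G$. All graphs in this paper
are finite.

K\"orner, Pilotto and Simonyi \cite{KPS} extended the notion to digraphs in
order to bound Sperner capacity. With $N_+(v)$ denoting the outneighborhood of
$v$, the directed local chromatic number of a digraph $\vec G$ is
$$\psi_d(\vec G):=\min_c\max_{v\in V(\vec G)}|c(N_+(v))|+1,$$
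where $c$ ranges over the proper colorings of the underlying graph.

An {\em orientation} $\vec G$ of $G$ gives each edge exactly one direction,
and clearly satisfies $\psi_d(\vec G)\le\psi(G)$. For a well chosen orientation
the two sides can be far apart. Simonyi and Tardos \cite{ST} proved that shift
graphs, whose natural orientation has $\psi_d=2$, have unbounded local
chromatic number. See Alm\'asi and Simonyi \cite{AS} for recent work on the
minimum of $\psi_d$ over the orientations of a graph.

Much less is known about the maximum. The question whether it always equals
$\psi(G)$ was raised in \cite{ST}. Simonyi, Tardos and Zsb\'an \cite{STZ}
answered it with a graph of local chromatic number $4$ whose orientations all
have $\psi_d\le3$. They noted that they had no example with a gap larger than
$1$, and we are not aware of a later one. They also proved that for the
fractional versions of the two parameters there is no gap at all.

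We show that the maximum of $\psi_d$ over all orientations can stay at most
$5$ while $\psi$ tends to infinity. As in \cite{STZ}, our coloring of an
oriented version looks at the orientation of only a part of the graph. There
this part is a single edge. Here it consists of Ramsey graphs, in which every
orientation contains a large portion directed like a shift graph. The main
difficulty is to prevent a few of the resulting colorings from being patched
together into a good coloring of the undirected graph. For this we arrange that
the portions belonging to any few orientations overlap, using a hat guessing
strategy of Butler, Hajiaghayi, Kleinberg and Leighton \cite{BHKL}.

Section~\ref{gap} contains the construction and the proof of the main theorem,
except that the lemma on overlapping portions is only stated there. In
Section~\ref{pairs} we deduce which pairs of values the two parameters can take
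once the smaller is at least $5$. The postponed lemma is proved in
Section~\ref{lemproof}.

\section{Local chromatic number: an unbounded gap}\label{gap}

Following \cite{STZ}, we write $\psi_{d,\max}(G)$ for the largest value of
$\psi_d(\vec G)$ over the orientations $\vec G$ of $G$.

\begin{thm}\label{main}
For every positive integer $K$ there is a triangle-free graph $G$ with
$$\psi_{d,\max}(G)\le5\qquad\mbox{and}\qquad\psi(G)\ge K+2.$$
\end{thm}

\subsection{Definitions and lemmas}

Our building blocks are graphs mapped to the shift graph on triples. As usual,
$[n]=\{1,\dots,n\}$.

\begin{defi}
For a finite set $S$ of integers let $T(S)$ be the graph whose vertices are the
triples $(x,y,z)\in S^3$ with $x<y<z$, and in which $(w,x,y)$ is adjacent to
$(x,y,z)$ for all $w<x<y<z$ in $S$. An {\em $S$-graph} is a graph together with
a homomorphism to $T(S)$. The image of a vertex is its {\em type}.

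A {\em copy} of an $S$-graph $F$ in an $S'$-graph is an induced subgraph
isomorphic to $F$, where the isomorphism changes types by applying one fixed
strictly increasing map $S\to S'$ to their entries.
\end{defi}

We regard $T(S)$ itself as an $S$-graph via the identity. An arc from a vertex
of type $(w,x,y)$ to a vertex of type $(x,y,z)$ is called {\em forward}, and its
reverse is called {\em backward}.

The graph $T(S)$ is triangle-free. Indeed, if $(x,y,z)$ were the vertex of a
triangle with the smallest first entry, then the other two vertices would both
begin with $y$, so they would not be adjacent.

\begin{defi}
Let $F$ be an $S$-graph and $Y\subseteq V(F)$. We call $Y$ {\em closed} if for
every vertex $v\notin Y$ all neighbors of $v$ in $Y$ have the same type. We call
$Y$ {\em suitable} for an orientation of $F$ if it is closed and, in each
connected component of $F$, the arcs with both endpoints in $Y$ are all forward
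or all backward.
\end{defi}

The direction is allowed to vary from one component to another. The following
lemma, proved in Section~\ref{lemproof}, is the key to the construction.

\begin{lem}\label{select}
For all integers $r\ge1$ and $m\ge4$ there exist an integer $n\ge m$, an
$[n]$-graph $H$, and a suitable set $Y(\omega)$ for every orientation $\omega$
of $H$, such that the intersection of any $r$ or fewer of the sets $Y(\omega)$
contains a copy of $T([m])$.
\end{lem}

We also need two canonical partition results. In both, the range of the
function is arbitrary. A function $g$ defined on the pairs $x<z$ of a set of
integers is {\em canonical} if one of the following holds:
\begin{itemize}
\item[(i)] $g$ is constant;
\item[(ii)] $g(x,z)\ne g(x',z')$ whenever $z\ne z'$;
\item[(iii)] $g(x,z)\ne g(x',z')$ whenever $x\ne x'$.
\end{itemize}
By the Erd\H os--Rado theorem \cite{ER}, for every $q$ there is a $q'$ such that
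any function on the pairs of a $q'$-element set is canonical on some
$q$-element subset.

A function $f$ on a product $B_1\times\dots\times B_s$ is {\em injective in
direction $i$} if $f(u)\ne f(u')$ whenever $u$ and $u'$ differ in the $i$th
coordinate only. We call $f$ {\em canonical} if it is constant or injective in
some direction. If all $|B_i|\ge3$, then a canonical function with at most two
values is constant.

The next lemma is an easy relative of the partition theorems for products in
\cite{Ra,DLT}. We include a proof because we need the sizes to be independent
of the number of factors.

\begin{lem}\label{box}
For every sequence $b_1,b_2,\dots$ of positive integers there is a sequence of
integers $a_i\ge b_i$ with the following property. For any $s$, any sets $A_i$
with $|A_i|=a_i$ and any function $f$ on $A_1\times\dots\times A_s$, there are
subsets $B_i\subseteq A_i$ with $|B_i|=b_i$ on whose product $f$ is canonical.
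\end{lem}

\proof
Given $a_1,\dots,a_{s-1}$, choose $a_s$ so large that any list of $a_s$
functions on a set $\Pi$ of size $a_1\cdots a_{s-1}$ has $b_s$ members with two
properties: they partition $\Pi$ into level sets in the same way, and at each
point of $\Pi$ their values are all equal or all distinct. This is possible by
the pigeonhole principle, since $\Pi$ has finitely many partitions and among
any $q^2$ values there are $q$ equal or $q$ distinct ones.

We use induction on $s$, the case $s=0$ being trivial. Let
$\Pi=A_1\times\dots\times A_{s-1}$ and choose $B_s$ so that the functions
$f(\cdot,z)$, $z\in B_s$, have the two properties above. Obtain
$B_1,\dots,B_{s-1}$ by applying the induction hypothesis to one of these
functions. If it becomes injective in some direction, then so do all the
others in the same direction, and hence so does $f$. If it becomes constant,
then so do all the others, and $f$ is either constant or injective in
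direction $s$.
\hfill$\Box$

\subsection{The construction}

Fix $K$, and put $t=K+1$ and $r=Kt$. We make the following choices, in this
order.

By Ramsey's theorem, take $m$ such that every $K$-coloring of the triples of an
$m$-element set has a monochromatic subset of size $K+4$. Let $n$, $H$ and $Y$
be given by Lemma~\ref{select} for $r$ and $m$. Note that $n\ge K+4$.

Let $S$ be a finite set of integers so large that, after $Kt$ successive
applications of the Erd\H os--Rado theorem, we are left with a set in which
every $t$-coloring of the pairs has a monochromatic subset of size $n$.

Put $\lambda=Kt\binom{|S|}{2}$ and $L=\lambda^2+2\lambda$. Starting from the
constant sequence $n,n,\dots$, iterate Lemma~\ref{box} $L$ times to get a
sequence $a_1,a_2,\dots$. Thus, for any $s$, we can apply that lemma up to $L$
times in succession to a product with sides of sizes $a_1,\dots,a_s$, and all
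sides will keep at least $n$ elements.

We now define vertex-disjoint $S$-graphs $G_1,\dots,G_t$ recursively. Let
$\Omega_j$ be the set of orientations of $G_1\cup\dots\cup G_j$, so that
$\Omega_0$ has a single element. The members of $\Omega_j$ are called {\em nodes
of depth $j$}. For a node $p$ of depth at least $j$, let $p|_j\in\Omega_j$ be its
restriction. We number the nodes as they are created, those of smaller depth
first. The $i$th node $p$ is given a set $A_p$ of $a_i$ colors. These colors are
different from the elements of $S$ and from one further color $*$.

Suppose $G_1,\dots,G_{j-1}$ are defined. A {\em $j$-rule} is a function from
$\Omega_{j-1}$ to the union of the sets $A_p$ over the nodes $p$ of depth less
than $j$. Consider every $n$-element set $M\subseteq S$ together with every
family $(h_y)_{y\in M}$ of $j$-rules no two of which agree at any point. For
each of these take a new copy of $H$, with its types relabeled by the increasing
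bijection $[n]\to M$. These copies are called {\em pieces}, and $G_j$ is their
disjoint union. A vertex of type $(x,y,z)$ in the piece belonging to
$(h_y)_{y\in M}$ is said to have {\em ends} $(x,z)$ and {\em rule} $h_y$.

Let $v\in V(G_j)$. A node $p$ of depth at least $j$ induces an orientation
$\sigma$ of the piece containing $v$. We say that $p$ {\em selects} $v$ if
$v\in Y(\sigma)$. This depends on $p|_j$ only.

For $\omega\in\Omega_t$ we define a coloring $c_\omega$ of
$G_1\cup\dots\cup G_t$. Let $v\in V(G_j)$ have ends $(x,z)$ and rule $h$.
\begin{itemize}
\item If $\omega$ does not select $v$, put $c_\omega(v)=h(\omega|_{j-1})$.
\item If $\omega$ selects $v$, and all arcs between selected vertices in the
component of $G_j$ containing $v$ are forward, put $c_\omega(v)=x$.
\item Otherwise $\omega$ selects $v$ and all these arcs are backward. Put
$c_\omega(v)=z$.
\end{itemize}
This mixes the usual local coloring of a shift graph by middle entries
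(cf.\ \cite{EFHKRS}) with its usual directed colorings by first or last entries
(cf.\ \cite{ST}).

Call a set $W\subseteq V(G_1\cup\dots\cup G_t)$ {\em tame} if all its vertices
have the same ends and $|c_\omega(W)|\le4$ for every $\omega\in\Omega_t$. The
graph $G$ is obtained from $G_1\cup\dots\cup G_t$ by adding, for every tame set
$W$, a new vertex whose neighborhood is $W$.

\subsection{Proof of Theorem~\ref{main}}

Each $G_j$ is triangle-free because $T(S)$ is. Vertices with the same ends are
never adjacent, so tame sets are independent. Hence $G$ is triangle-free.

\medskip\noindent
{\bf The upper bound.}
Take an orientation of $G$ and let $\omega\in\Omega_t$ be its restriction.
Extend $c_\omega$ by giving color $*$ to all new vertices.

This coloring is proper. Two adjacent selected vertices are both colored by
their first entries or both by their last entries, and these differ. Two
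adjacent unselected vertices of a piece have different middle entries, so their
rules agree nowhere. Finally, the selected, the unselected and the new vertices
use three disjoint sets of colors.

A new vertex sees at most $4$ colors by the definition of tame sets. Let $v$
have type $(x,y,z)$ in the piece of $G_j$ belonging to $(h_w)_{w\in M}$. Its new
neighbors have color $*$. Its neighbors in the piece have middle entry $x$ or
$z$, so the unselected ones have color $h_x(\omega|_{j-1})$ or
$h_z(\omega|_{j-1})$.

The selected outneighbors of $v$ all have the same color. If $v$ is not
selected, this is because the selected set is closed. If $v$ is selected, they
have types $(y,z,\cdot)$ in the forward case and $(\cdot,x,y)$ in the backward
case, so their color is $y$. Thus every outneighborhood has at most $4$ colors,
and $\psi_{d,\max}(G)\le5$.

\medskip\noindent
{\bf The lower bound.}
Suppose that $c$ is a proper coloring of $G$ with $|c(N(v))|\le K$ for all $v$.
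Then $c$ uses at most $K$ colors on every tame set. We will reach a
contradiction by finding vertices $v_j\in V(G_j)$, $j\in[t]$, that have distinct
colors and form a tame set.

For $x<z$ in $S$ and a $j$-rule $h$, the vertices of $G_j$ with ends $(x,z)$ and
rule $h$ form a tame set, since each $c_\omega$ uses at most $3$ colors on them.
For every $(j,x,z,h)$ fix a list of length $K$ containing all the colors that
$c$ gives to these vertices, padded arbitrarily if necessary.

\medskip\noindent
{\em Step 1: finding the nodes on which the colors depend.}
We maintain a set $S'\subseteq S$ and a product $B=\prod_pB_p$, taken over all
nodes $p$ of depth less than $t$. Initially $S'=S$ and $B_p=A_p$. Both will be
shrunk repeatedly without change of notation.

There are $t$ rounds. Round $j$ starts with a set $X_j$ of nodes of depth less
than $j$, such that every node $\omega$ of depth at least $j-1$ has exactly one
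restriction in $X_j$. We denote this restriction by $\pi_j(\omega)$. We begin
with $X_1=\Omega_0$.

In round $j$, each point $u\in B$ defines a $j$-rule $h_j^u$ by
$$h_j^u(\omega)=u_{\pi_j(\omega)}\qquad(\omega\in\Omega_{j-1}).$$
For $l\in[K]$ and $x<z$ in $S$, let $f_{j,l}^{x,z}(u)$ be the $l$th entry of the
list fixed for $(j,x,z,h_j^u)$. This function of $u$ depends only on the
coordinates in $X_j$. Using Lemma~\ref{box}, shrink $B$ so that
\begin{itemize}
\item[(a)] each function $f_{j,l}^{x,z}$ is canonical on $B$;
\item[(b)] any two of these functions agree either everywhere or nowhere on $B$.
\end{itemize}
For (b) we apply the lemma to the indicator function of their agreement. Next,
using the Erd\H os--Rado theorem $K$ times, shrink $S'$ so that
\begin{itemize}
\item[(c)] for each $l\in[K]$, the map sending $(x,z)$ to the function
$f_{j,l}^{x,z}$ on $B$ is canonical on $S'$.
\end{itemize}
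Whichever alternatives hold in (a), (b) and (c), they continue to hold after
any later shrinking. For (c) this follows from (b).

Call $l$ {\em useful} in round $j$ if the map in (c) is constant and its value,
which we denote by $f_{j,l}$, is not a constant function on $B$. By (a), for each
useful $l$ we can choose a node $p_{j,l}$ such that $f_{j,l}$ is injective in
direction $p_{j,l}$. Necessarily $p_{j,l}\in X_j$. Let $D_j$ be the set of these
at most $K$ nodes. If $j<t$, put
$$X_{j+1}=(X_j\setminus D_j)\cup\{\omega\in\Omega_j:\pi_j(\omega)\in D_j\}.$$
Every node $\omega$ of depth at least $j$ has exactly one restriction in
$X_{j+1}$, namely
\begin{equation}\label{front}
\pi_{j+1}(\omega)=
\begin{cases}
\omega|_j&\text{if }\pi_j(\omega)\in D_j,\\
\pi_j(\omega)&\text{otherwise.}
\end{cases}
\end{equation}
The nodes of $D_j$ have depth less than $j$, while all nodes added from round
$j$ on have depth at least $j$. Therefore
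\begin{equation}\label{gone}
D_j\cap X_i=\emptyset\qquad\text{for all }i>j.
\end{equation}

\medskip\noindent
{\em Step 2: choosing the ends.}
Let $D=D_1\cup\dots\cup D_t$. Call a vertex of $G_j$ {\em protected} if it is
selected by every node of $D$ of depth at least $j$. Since $|D|\le r$,
Lemma~\ref{select} shows that the protected vertices of each piece contain a
copy of $T([m])$.

Shrink $B$ once more, so that for all $j,l,x,z$ the truth of the following
statement does not depend on $u\in B$:
\begin{equation}\label{witness}
\text{$G_j$ has a protected vertex with ends $(x,z)$, rule $h_j^u$ and color
$f_{j,l}^{x,z}(u)$.}
\end{equation}
Altogether we have used Lemma~\ref{box} at most $L$ times and the
Erd\H os--Rado theorem $Kt$ times. From now on $B$ and $S'$ are fixed, and all
sides of $B$ have at least $n$ elements.

Call a pair $x<z$ of $S'$ {\em $j$-good} if (\ref{witness}) holds for some $l$
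that is useful in round $j$. We claim that, for each $j$, every $n$-element set
$M\subseteq S'$ contains a $j$-good pair.

Choose points $u^y\in B$ for $y\in M$, any two of which differ in every
coordinate. No two of the rules $h_j^{u^y}$ agree anywhere, so this family has a
piece in $G_j$. Take a copy of $T([m])$ among the protected vertices of this
piece. It has one vertex $v(x,y,z)$ of each type $(x,y,z)$ with entries from
some $m$-element set $M_0\subseteq M$. For each such triple there is an
$l\in[K]$ with
\begin{equation}\label{label}
c(v(x,y,z))=f_{j,l}^{x,z}(u^y).
\end{equation}
By the choice of $m$, a single $l$ works for all triples of some set
$M_1\subseteq M_0$ of size $K+4$. Consider the canonical map in (c) for this $l$.

Suppose it satisfies (ii), and let $w<x<y$ be the three smallest elements of
$M_1$. The vertex $v(w,x,y)$ has the $K+1$ neighbors $v(x,y,z)$ with $z\in M_1$,
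$z>y$. By (\ref{label}) and (b) their colors are distinct, which is impossible.

Suppose it satisfies (iii), and let $y<z<w$ be the three largest elements of
$M_1$. Then the $K+1$ neighbors $v(x,y,z)$ of $v(y,z,w)$ with $x\in M_1$, $x<y$,
give the same contradiction.

So the map is constant. Its value $f_{j,l}$ is not a constant function, since
otherwise (\ref{label}) would give two adjacent vertices the same color. Thus
$l$ is useful, and any vertex $v(x,y,z)$ with entries from $M_1$ shows that
$(x,z)$ is $j$-good. This proves the claim.

It follows that some pair of $S'$ is $j$-good for all $j\in[t]$. Otherwise we
could color every pair by an index $j$ for which it is not $j$-good. By the
choice of $S$ there would be a monochromatic $n$-element set, contradicting the
claim. Fix such a pair $(x,z)$. For each $j$ fix a useful $l$ for which
(\ref{witness}) holds, and write $f_j=f_{j,l}$ and $p_j=p_{j,l}$.

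\medskip\noindent
{\em Step 3: a tame set with $K+1$ colors.}
Start with any $u\in B$. For $j=t-1,t-2,\dots,1$ in turn, reset the coordinate
$u_{p_j}$ so that $f_j(u)$ differs from $f_{j+1}(u),\dots,f_t(u)$. By
(\ref{gone}), changing this coordinate does not affect the latter values. A
proper choice exists because $f_j$ is injective in direction $p_j$ and
$|B_{p_j}|\ge n\ge t$. At the end $f_1(u),\dots,f_t(u)$ are distinct.

By (\ref{witness}), each $G_j$ has a protected vertex $v_j$ with ends $(x,z)$,
rule $h_j^u$ and color $c(v_j)=f_j(u)$. It remains to show that
$W=\{v_1,\dots,v_t\}$ is tame.

Let $\omega\in\Omega_t$. If $\omega$ selects every vertex of $W$, then
$c_\omega(W)\subseteq\{x,z\}$. Otherwise let $j$ be the smallest index for which
$\omega$ does not select $v_j$. Then
$$c_\omega(W)\subseteq\{x,z\}\cup\{u_{\pi_i(\omega)}:j\le i\le t\}.$$
Suppose the sequence $\pi_j(\omega),\dots,\pi_t(\omega)$ changes its value at
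least twice. By (\ref{front}), the first change produces $\omega|_s$ for some
$s\ge j$, and the second change shows that $\omega|_s\in D$. As $v_j$ is
protected, it is selected by $\omega|_s$, and hence by $\omega$. This
contradicts the choice of $j$.

So the sequence takes at most two values, and $|c_\omega(W)|\le4$. Thus $W$ is
tame, while $c$ uses $t=K+1$ colors on it. This contradiction proves
$\psi(G)\ge K+2$.
\hfill$\Box$

\section{The possible pairs of values}\label{pairs}

Theorem~\ref{main} implies that from the value $5$ on, the trivial inequality
$\psi_{d,\max}\le\psi$ is the only relation between the two parameters.

\begin{thm}\label{allpairs}
For all integers $\ell\ge k\ge5$ there is a graph $G$ with
$\psi_{d,\max}(G)=k$ and $\psi(G)=\ell$.
\end{thm}

\proof
Adding an edge $\{v,w\}$ to a graph increases $\psi$ by at most $1$. To see
this, take an optimal coloring and recolor $v$ with an unused color. The only
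extra color that $v$ can see is that of $w$, and the only extra color that any
other vertex can see is that of $v$.

Take a graph with $\psi_{d,\max}\le5$ and $\psi\ge\ell$, and delete its edges one
by one. Deleting an edge does not increase $\psi_{d,\max}$, so at some point we
have a graph $G'$ with $\psi_{d,\max}(G')\le5$ and $\psi(G')=\ell$.

Let $G$ be the disjoint union of $G'$ and a complete graph on $k$ vertices. Both
parameters of this complete graph equal $k$, as a transitive orientation shows.
On a disjoint union each parameter is the maximum of its values on the parts,
so $G$ is as required.
\hfill$\Box$

\medskip\par\noindent
{\bf Remark.} The constant $5$ in Theorem~\ref{main} cannot be replaced by $2$.
By Theorem~3 of \cite{STZ}, the fractional chromatic number of $G$ equals the
fractional directed local chromatic number of some orientation, so it is at
most $\psi_{d,\max}(G)$. Hence $\psi_{d,\max}(G)\le2$ forces $G$ to be
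bipartite. We do not know whether $5$ can be replaced by $3$ or $4$.
\hfill$\diamond$

\section{Proof of Lemma~\ref{select}}\label{lemproof}

We first treat one orientation. Next we treat $r$ orientations, allowing a
different selection function for each of them. Finally we merge the $r$
functions into one.

Two immediate consequences of the definitions will be used throughout. A closed
subset of a closed copy is closed in the whole graph. In a disjoint union of
$S$-graphs, a union of suitable sets, one from each part, is suitable.

The first step is an application of the partite construction of Ne\v set\v ril
and R\"odl \cite{NR}. We go through the construction to check that the copies it
produces are closed. It relies on the induced Ramsey theorem for bipartite
graphs (see \cite[Lemma~9.3.3]{Di}): for every bipartite graph $R$ with specified
sides there is a bipartite graph $R'$ such that every $2$-coloring of the edges
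of $R'$ admits a side-preserving embedding of $R$ onto a monochromatic induced
subgraph of $R'$.

\begin{lem}\label{ramsey}
For every $S$-graph $F$ there are a set $S'$ and an $S'$-graph $F'$ such that
every orientation of $F'$ contains a closed copy of $F$ whose arcs are all
forward or all backward.
\end{lem}

\proof
Choose $S'$ so that every $2$-coloring of its $4$-element subsets has a
monochromatic set of size $|S|$. Let $F_0$ be a disjoint union of copies of $F$,
one for each strictly increasing map $S\to S'$, with types relabeled by that
map. Let $e_1,\dots,e_q$ be the edges of $T(S')$. They correspond to the
$4$-element subsets of $S'$.

Given the $S'$-graph $F_{i-1}$, let $R$ be its bipartite subgraph induced by the
vertices whose type is an endpoint of $e_i$. Take $R'$ as above, and give each of
its sides the type of the corresponding side of $R$. For every side-preserving
induced embedding $\varphi$ of $R$ into $R'$, attach to $R'$ a new copy of
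$F_{i-1}$ by identifying its subgraph $R$ with $\varphi(R)$. These copies are
disjoint outside $R'$. The result is an $S'$-graph $F_i$.

Each attached copy is an induced subgraph of $F_i$, because $\varphi(R)$ is
induced in $R'$. It is also closed. Indeed, if $v$ lies outside the copy, then its
neighbors in the copy lie in $R'$, so their types are endpoints of $e_i$. Both
endpoints cannot occur, since $T(S')$ is triangle-free.

Put $F'=F_q$ and orient it arbitrarily. Regard forward and backward as two
colors on the edges. By the choice of $R'$, some attached copy of $F_{q-1}$ has
all its edges mapped to $e_q$ in one color. Inside it, some attached copy of
$F_{q-2}$ has all its edges mapped to $e_{q-1}$ in one color, and so on. We
arrive at a closed copy of $F_0$ in which the color of an edge depends only on
its image in $T(S')$.

This defines a $2$-coloring of the $4$-element subsets of $S'$, where those that
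are not images of edges are colored arbitrarily. A monochromatic set of size
$|S|$ gives a copy of $F$ in $F_0$ whose arcs all have the same direction. This
copy is a union of components of $F_0$, so it is closed.
\hfill$\Box$

\medskip
The next lemma is the theorem of Butler, Hajiaghayi, Kleinberg and Leighton
\cite{BHKL} that complete bipartite graphs have unbounded hat guessing number.
We recall the short proof; see \cite{ABST} for better bounds.

\begin{lem}\label{hats} {\rm(\cite{BHKL})}
For every nonempty finite set $Q$ there are disjoint finite sets $I,J$ and maps
$\alpha:Q^J\to Q^I$ and $\beta:Q^I\to Q^J$ with the following property. For all
$u\in Q^I$ and $v\in Q^J$, either $\alpha(v)_k=u_k$ for some $k\in I$, or
$\beta(u)_k=v_k$ for some $k\in J$.
\end{lem}

\proof
Let $I=[|Q|]$, let $J$ be the set of all functions $\varphi:Q^I\to Q$, and put
$\beta(u)_\varphi=\varphi(u)$. For $v\in Q^J$ let
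$$U(v)=\{u\in Q^I:\varphi(u)\ne v_\varphi\text{ for all }\varphi\in J\}.$$
No $\varphi\in J$ maps $U(v)$ onto $Q$, as it misses the value $v_\varphi$. Hence
$|U(v)|<|Q|$. Enumerate $U(v)$, and choose $\alpha(v)$ to agree with the $k$th
member of $U(v)$ in coordinate $k$, for each $k\le|U(v)|$. The first alternative
then holds when $u\in U(v)$, and the second when $u\notin U(v)$.
\hfill$\Box$

\begin{lem}\label{named}
For all $r\ge1$ and $m\ge4$ there are a set $S$, an $S$-graph $\Gamma$ and
functions $Y_1,\dots,Y_r$, each assigning a suitable set to every orientation of
$\Gamma$, such that
$$Y_1(\omega_1)\cap\dots\cap Y_r(\omega_r)$$
contains a copy of $T([m])$ for all orientations $\omega_1,\dots,\omega_r$ of
$\Gamma$.
\end{lem}

\proof
Consider the following game for $r$ players. Player $j$ is given an orientation
$\omega_j$ of a fixed $S$-graph and names a set of vertices. For a partial order
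$\preceq$ on $[r]$, a {\em $\preceq$-strategy} specifies the set of each player
$j$ as a function of $(\omega_i)_{i\preceq j}$. The strategy is {\em winning} if,
for all $\omega_1,\dots,\omega_r$, the set of each player $j$ is suitable for
$\omega_j$ and the intersection of the $r$ sets contains a copy of $T([m])$.

Let $F^{(0)}=T([m])$, obtain $F^{(s)}$ from $F^{(s-1)}$ by Lemma~\ref{ramsey}, and
let $S$ be the set for which $F=F^{(r)}$ is an $S$-graph. We show that for every
partial order $\preceq$ there is a winning $\preceq$-strategy on some finite
disjoint union of copies of $F$. The lemma is the case where no two players are
comparable. We use induction on the number of incomparable pairs.

If the order is linear, the players use $F$ itself. The first player names a
closed copy of $F^{(r-1)}$ whose arcs have a single direction in that player's
orientation. The second player knows this copy and names such a copy of
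$F^{(r-2)}$ inside it, and so on. The last player names a copy of $T([m])$ that is
contained in all the other sets.

Now let $a$ and $b$ be incomparable. Let $\preceq_1$ be the partial order
obtained by placing $a$ below $b$, that is,
$$i\preceq_1j\quad\Longleftrightarrow\quad i\preceq j\ \text{ or }\
(i\preceq a\text{ and }b\preceq j).$$
Define $\preceq_2$ in the same way with $a$ and $b$ interchanged. By induction
both orders have winning strategies. Since extra copies of $F$ can be ignored,
we may assume that the two strategies are played on the same graph $\Gamma'$.

Let $Q$ be the set of $r$-tuples of orientations of $\Gamma'$, and take
$I,J,\alpha,\beta$ from Lemma~\ref{hats}. We play on the disjoint union of copies
$\Gamma_k$ of $\Gamma'$, where $k\in I\cup J$.

Given $\omega_1,\dots,\omega_r$, define $u\in Q^I$ and $v\in Q^J$ as follows. For
$k\in I$, the $i$th entry of $u_k$ is the restriction of $\omega_i$ to $\Gamma_k$
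if $i\preceq a$, and a fixed dummy orientation otherwise. For $k\in J$, define
$v_k$ likewise with $b$ in place of $a$. Under $\preceq$, every player
$j\succeq b$ knows $v$ and hence $\alpha(v)$. Every player $j\succeq a$ knows $u$
and hence $\beta(u)$.

On $\Gamma_k$ with $k\in I$ the players follow the winning $\preceq_1$-strategy.
Player $j$ uses the true restriction of $\omega_i$ whenever $i\preceq j$. If the
strategy needs some other $\omega_i$, then $i\preceq a$ and $j\succeq b$, and the
player substitutes the $i$th entry of $\alpha(v)_k$. On $\Gamma_k$ with $k\in J$
they follow the winning $\preceq_2$-strategy, taking the missing orientations
from $\beta(u)_k$. Each player names the union of the sets obtained on all the
graphs $\Gamma_k$.

This is a $\preceq$-strategy. Player $j$ always uses the true $\omega_j$, so the
named set is suitable for $\omega_j$ whether or not the substituted orientations
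are correct. By Lemma~\ref{hats}, there is a $k$ for which all substitutions on
$\Gamma_k$ are correct. On this $\Gamma_k$ the $r$ sets have a copy of $T([m])$ in
common, so the strategy is winning.
\hfill$\Box$

\medskip\par\noindent
{\bf Proof of Lemma~\ref{select}.}
Take $\Gamma$ and $Y_1,\dots,Y_r$ from Lemma~\ref{named}, and relabel the types so
that $S=[n]$. We have $n\ge m$, as $\Gamma$ contains a copy of $T([m])$.

Define vertex-disjoint graphs $H_1,\dots,H_r$ recursively. The graph $H_s$ is a
disjoint union of copies $\Gamma_{s,\nu}$ of $\Gamma$, one for each function $\nu$
from the set of orientations of $H_1\cup\dots\cup H_{s-1}$ to $[r]$. For $s=1$
this set of orientations has one element. Let $H=H_1\cup\dots\cup H_r$.

For an orientation $\omega$ of $H$, let $\omega^s$ be its restriction to
$H_1\cup\dots\cup H_s$. We define $Y(\omega)$ on each $\Gamma_{s,\nu}$ separately,
by applying $Y_j$ with $j=\nu(\omega^{s-1})$ to the restriction of $\omega$ to
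$\Gamma_{s,\nu}$. The union of these sets is suitable for $\omega$.

Let $P$ be a nonempty set of at most $r$ orientations of $H$, and put
$q_s=|\{\omega^s:\omega\in P\}|$. Since
$$1=q_0\le q_1\le\dots\le q_r\le r,$$
we have $q_{s-1}=q_s$ for some $s\in[r]$. For members of $P$, therefore,
$\omega^{s-1}$ determines $\omega^s$. Choose a function $\nu$ that is injective
on $\{\omega^{s-1}:\omega\in P\}$. Members of $P$ with the same value of
$\nu(\omega^{s-1})$ then have the same restriction to $\Gamma_{s,\nu}$.

For $j\in[r]$ let $\omega_j$ be the common restriction belonging to the value
$j$, or an arbitrary orientation of $\Gamma_{s,\nu}$ if this value does not
occur. Within $\Gamma_{s,\nu}$ we have
$$\bigcap_{\omega\in P}Y(\omega)\supseteq
Y_1(\omega_1)\cap\dots\cap Y_r(\omega_r),$$
and the right hand side contains a copy of $T([m])$ by Lemma~\ref{named}.
\hfill$\Box$

\end{document}
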